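\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Rl}{R^{\mathrm{loc}}}
\newcommand{\Rm}{R^{\mathrm{mean}}}

\title{On local and mean Ramsey numbers of paths and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An edge-colouring is $r$-local if every vertex sees at most $r$ colours, and $r$-mean if this holds on average. In 1993, Caro and Tuza asked whether the two conditions give the same Ramsey number for every graph. We show that the answer is negative for every $r\ge3$. For this, we determine the $r$-local Ramsey numbers of all long paths and cycles. For paths and even cycles on $n$ vertices the value is $(2r-1)(\lfloor n/2\rfloor-1)+1$, and the $r$-mean Ramsey number is strictly larger. For odd cycles both numbers equal $2^{r-1}(n-1)+1$, which extends a theorem of Jenssen and Skokan.
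\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$, let $R_r(G)$ be the least $N$ such that every colouring of the edges of $K_N$ with $r$ colours has a monochromatic copy of $G$. Paths and cycles were among the first graphs for which this number was studied. Gerencs\'er and Gy\'arf\'as~\cite{GG} found $R_2(P_n)$ in 1967. The three-colour numbers of long paths and long even cycles were found about forty years later~\cite{BS,GRSS}. For general $r$, the best published bounds are the following.

\begin{theorem}[Sun, Yang, Xu and Li~\cite{SYXL}; Knierim and Su~\cite{KS}]\label{thm:KS}
For fixed $r\ge4$ and even $n$, we have
\[(r-1+o(1))n\le R_r(P_n)\le R_r(C_n)\le (r-\tfrac12+o(1))n.\]
\end{theorem}

For long odd cycles the exact value is known. It is the one predicted by a conjecture attributed to Bondy and Erd\H{o}s~\cite{BE}.

\begin{theorem}[Jenssen and Skokan~\cite{JS}]\label{thm:JS}
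For fixed $r\ge2$ and large enough odd $n$, we have $R_r(C_n)=2^{r-1}(n-1)+1$.
\end{theorem}

Many Ramsey-type results remain true when the total number of colours is unrestricted and one only bounds the number of colours at each vertex. This setting was introduced by Gy\'arf\'as, Lehel, Schelp and Tuza~\cite{GLST}, and Caro~\cite{Caro} relaxed it further.

\begin{definition}[Local and mean Ramsey numbers]
In an edge-colouring of $K_N$, the \textup{colour degree} $\cd(v)$ is the number of colours on the edges at $v$. The colouring is \textup{$r$-local} if $\cd(v)\le r$ for all $v$, and \textup{$r$-mean} if $\sum_v\cd(v)\le rN$. We write $\Rl_r(G)$ for the least $N$ such that every $r$-local colouring of $K_N$ has a monochromatic copy of $G$, and define $\Rm_r(G)$ in the same way for $r$-mean colourings.
\end{definition}

Clearly $R_r(G)\le\Rl_r(G)\le\Rm_r(G)$. The first inequality can be strict, although for connected $G$ the ratio is bounded in terms of $r$~\cite{TT}. The second inequality is the subject of the following question.

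\begin{problem}[Caro and Tuza~\cite{CT}]\label{prob:CT}
Is $\Rl_r(G)=\Rm_r(G)$ for every graph $G$ and every $r$?
\end{problem}

Schelp~\cite{Schelp} proved equality for complete graphs. Bollob\'as, Kostochka and Schelp~\cite{BKS} proved it for many trees, including paths, when $r$ is large compared with the tree and satisfies a divisibility condition. Further examples with $r=2$ are due to Bielak~\cite{Bielak}. Local and mean colourings have also been compared in work on monochromatic cycle partitions~\cite{Biro,CS}. To our knowledge, no graph with strict inequality was known.

We consider long paths and cycles with $r$ fixed. Here $\Rl_2(P_n)$ was determined in~\cite{GLST}. For $r\ge3$ we know of no earlier upper bound that improves asymptotically on $\Rm_r(P_n)\le r(n-2)+2$, which follows from the Erd\H{o}s--Gallai theorem (see~\cite{BKS}). Our first result gives the exact local Ramsey number. In particular, the coefficient $r-\frac12$ from Theorem~\ref{thm:KS} is the correct one for local colourings.

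\begin{theorem}\label{thm:even}
For every $r\ge3$ there are $\varepsilon>0$ and $m_0$ such that the following holds. If $G$ is an even cycle or a linear forest with matching number $m\ge m_0$ and at most $(2+\varepsilon)m$ vertices, then
\[\Rl_r(G)=(2r-1)(m-1)+1.\]
\end{theorem}

A simple colouring shows that the mean Ramsey number is larger.

\begin{theorem}\label{thm:mean}
Let $r\ge3$, and let $G$ be a graph with $n$ vertices, none of them isolated, and with matching number $m$. If $(r-2)(n-2m+1)\le m-1$, then
\[\Rm_r(G)\ge(2r-3)(m-1)+n.\]
\end{theorem}

The values in these two theorems differ by $n-2m+1$. We apply them to paths, to even cycles, and to the disjoint union of $m-b$ edges and $b$ copies of $P_3$, where $b=\lfloor\min\{\varepsilon,1/r\}m\rfloor$. This answers Problem~\ref{prob:CT}.

\begin{corollary}\label{cor:CT}
Let $r\ge3$. Every long enough path or even cycle $G$ satisfies $\Rm_r(G)>\Rl_r(G)$. Moreover, there is $c>0$ such that $\Rm_r(G)\ge(1+c)\Rl_r(G)$ for infinitely many linear forests $G$.
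\end{corollary}

For odd cycles, in contrast, all three Ramsey numbers agree.

\begin{theorem}\label{thm:odd}
For fixed $r\ge2$ and large enough odd $n$, we have
\[\Rl_r(C_n)=\Rm_r(C_n)=2^{r-1}(n-1)+1.\]
\end{theorem}

We do not use Theorem~\ref{thm:JS}, so this also gives a short new proof of it.

The plan for both upper bounds resembles that in recent work of Allen, B\"ottcher, Clemens, Hamann, Skokan and Taraz~\cite{ABCHST} on paths and cycles with few colour changes. They first show that a colouring without the desired subgraph follows a small template, in their case a properly coloured $K_4$. They then thread further vertices through the monochromatic bipartite graphs of the template. Instead of deciding which of the resulting paths is longest, they add up all the lengths. Our proofs have similar steps. Their way of finding the template is specific to three colours, while ours is an analysis of weighted structures. This analysis builds on the connected matching method of {\L}uczak~\cite{Luczak} and on the edge count of Knierim and Su~\cite{KS}. A reduction to a weighted problem is also the starting point of~\cite{JS}.

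\bigskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} states the results we need and introduces templates. Section~\ref{sec:lower} gives the three lower bound colourings, one of which proves Theorem~\ref{thm:mean}. The upper bounds in Theorems~\ref{thm:even} and~\ref{thm:odd} are proved in Sections~\ref{sec:even} and~\ref{sec:odd}. We close with some open problems.

\bigskip\noindent\textbf{Notation.}
The path $P_n$ and the cycle $C_n$ have $n$ vertices. A \emph{linear forest} is a disjoint union of paths. A vertex \emph{sees} the colours of the edges containing it. For a weight function $w$, we write $w(X)=\sum_{x\in X}w(x)$. Asymptotic notation refers to a sequence of colourings with $n\to\infty$ and $r$ fixed. Deleting a vertex of largest colour degree from an $r$-mean colouring leaves an $r$-mean colouring. Hence a single $r$-mean colouring of $K_N$ without a monochromatic $G$ shows that $\Rm_r(G)>N$.

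\section{Preliminaries}\label{sec:prelim}

We use Szemer\'edi's regularity lemma only through the following standard consequence, which goes back to {\L}uczak~\cite{Luczak}; see also~\cite{FL}.

\begin{theorem}[Connected matchings]\label{thm:reg}
For every $\delta>0$ there is $N_0$ such that every graph $\Gamma$ on $N\ge N_0$ vertices has disjoint vertex sets $V_1,\dots,V_k$ of equal size at most $\delta N$, called clusters, and a graph $R$ on $\{1,\dots,k\}$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item All but at most $\delta N^2$ edges of $\Gamma$ join $V_i$ to $V_j$ for some $ij\in E(R)$.
\item Let $n\ge\delta N$, and let $K$ be a component of $R$ with a matching whose clusters contain at least $n+\delta N$ vertices in total. If $n$ is even or $K$ is not bipartite, then $\Gamma$ contains $C_n$.
\end{enumerate}
\end{theorem}

Here $R$ records the regular pairs of density at least $\delta/2$. For (ii), one takes a closed walk in $K$ through all matching edges whose length has the parity of $n$. One lifts it to a short cycle in $\Gamma$ and lengthens this cycle inside the matched pairs.

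We also need the Tutte--Berge formula and a theorem of F\"uredi on fractional matchings.

\begin{theorem}[Berge~\cite{Berge}]\label{thm:TB}
Every graph $K$ has a vertex set $S$ such that the matching number of $K$ equals $|S|+\sum_C\lfloor|C|/2\rfloor$, where $C$ runs over the components of $K-S$.
\end{theorem}

\begin{theorem}[F\"uredi~\cite{Furedi}]\label{thm:Furedi}
Suppose that finitely many pairwise intersecting nonempty sets, each of size at most $r$, have nonnegative weights, and that for each point the sets containing it have total weight at most $1$. Then the sum of all weights is at most $r-1+1/r$.
\end{theorem}

The next definition describes the large-scale structure of a colouring without a monochromatic $C_n$. One unit of weight stands for $n/2$ vertices.

\begin{definition}[Template]
A \textup{template} consists of a finite set $\Omega$, positive weights $w(x)$ for $x\in\Omega$, and a finite list of \textup{pieces} of the following two kinds.
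\begin{itemize}
\item A \textup{bounded piece} is a triple $(S,Q,I)$ of disjoint subsets of $\Omega$ with $2w(S)+w(Q)\le2$. It is \textup{full} if equality holds. It \textup{covers} a pair $(x,y)$ of elements of $S\cup Q\cup I$ if one of them lies in $S$ or both lie in $Q$.
\item A \textup{bipartite piece} is a pair $(A,B)$ of disjoint subsets of $\Omega$, called its \textup{sides}. It \textup{covers} $(x,y)$ if $x$ and $y$ lie in different sides.
\end{itemize}
We require that every pair $(x,y)\in\Omega^2$ is covered by some piece, including the pairs with $x=y$.
\end{definition}

The elements and the weight of a piece are those of the union of its parts, and empty pieces are always dropped. The \emph{depth} $d(x)$ is the number of pieces containing $x$. Restricting all pieces to a subset of $\Omega$ gives a template with the same depths.

A template is \emph{bounded} if all its pieces are bounded. It is \emph{tidy} if every bounded piece of weight at most $2$ has the form $(\emptyset,Q,\emptyset)$. We can make any template tidy by replacing each bounded piece $(S,Q,I)$ of weight at most $2$ by $(\emptyset,S\cup Q\cup I,\emptyset)$. The new piece covers every pair that the old one did, and no depth changes.

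\begin{lemma}\label{lem:extract}
Consider a sequence of $r$-mean colourings of $K_N$ without a monochromatic $C_n$, where $n\to\infty$, the parity of $n$ is fixed, and $2N/n\to W\in(0,\infty)$. After passing to a subsequence, there are a tidy template with $w(\Omega)=W$ and disjoint vertex sets $V_x$, $x\in\Omega$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|V_x|=(w(x)+o(1))n/2$ for every $x\in\Omega$.
\item Every $v\in V_x$ satisfies $\cd(v)\ge d(x)$.
\item If $n$ is even, then the template is bounded.
\item Suppose that every piece has weight greater than $1$. Then each piece can be given a colour so that intersecting pieces have different colours and, for all $x,y\in\Omega$, all but $o(n^2)$ of the edges between $V_x$ and $V_y$ have the colour of a piece covering $(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct pieces whose elements are vertices, with the same rules for covering. Let $V(c)$ be the set of vertices that see colour $c$, so that $\sum_c|V(c)|\le rN$. If $|V(c)|\le n$, we take the piece $(\emptyset,V(c),\emptyset)$.

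There are only $O(1)$ other colours. For each of them, apply Theorem~\ref{thm:reg} to the graph of colour $c$ on $V(c)$, with $\delta\to0$ slowly enough. Let $K$ be a component of the resulting graph $R$. If $n$ is odd and $K$ is bipartite, then the clusters in its two classes form a bipartite piece.

Otherwise, the clusters of a largest matching in $K$ contain at most $n+o(n)$ vertices. Take $S$ from Theorem~\ref{thm:TB}, let $I$ contain one vertex from each odd component of $K-S$, and let $Q=V(K)\setminus(S\cup I)$. Then $2|S|+|Q|$ is twice the matching number of $K$. Replacing the vertices of $K$ by their clusters therefore gives a bounded piece with $2|S|+|Q|\le n+o(n)$. The only edges of $K$ that $(S,Q,I)$ does not cover join $Q$ to $I$, and there is at most one such edge at each vertex of $Q$. Over all components of $R$, they account for at most $k|V_1|^2\le\delta N^2$ edges of $K_N$.

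Thus all but $o(n^2)$ edges of $K_N$ are covered by a piece of their own colour. Pieces of the same colour are disjoint, and each vertex $v$ lies in at most $\cd(v)$ pieces.

As long as there are two pieces with at most $n/4$ vertices each, replace them by $(\emptyset,Q,\emptyset)$, where $Q$ is their union. Covered pairs stay covered, and the number of pieces containing a given vertex does not increase. Every merged piece has at most $n/2$ vertices. At the end there are at most $4rN/n+1=O(1)$ pieces.

Pass to a subsequence on which the number and the kinds of the pieces are constant. The \emph{type} of a vertex is the list of the parts of pieces that contain it. Let $V_x$ be the set of vertices of type $x$. There are boundedly many types, so we may assume that $2|V_x|/n$ tends to a limit $w(x)$ for each $x$. Let $\Omega$ be the set of types with $w(x)>0$. Each piece induces a piece on $\Omega$. For $x,y\in\Omega$, the number of edges between $V_x$ and $V_y$ is of order $n^2$, so some piece covers $(x,y)$. We obtain a template, which we make tidy.

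Properties (i)--(iii) hold by construction. Under the assumption in (iv), no merged piece meets $\Omega$, and we give each piece the colour from which it came.
\end{proof}

In a bounded template, call $x$ a \emph{centre} if $x\in S$ for some piece $(S,Q,I)$. Let $\mu(x,y)\ge1$ be the number of pieces covering $(x,y)$, and define the \emph{excess} of $x$ by
\[e(x)=\sum_{y\in\Omega}w(y)\bigl(\mu(x,y)-1\bigr)\ge0.\]
The following lemma is a weighted form of the loss function argument in~\cite{KS}, in which we also keep track of pairs covered more than once.

\begin{lemma}\label{lem:count}
In a tidy bounded template with $w(\Omega)=W$, there are numbers $f(x)\le d(x)$ such that
\begin{equation}\label{eq:count}
\sum_{x\in\Omega}w(x)f(x)\ge\frac{W^2}{2}
\end{equation}
and the following statements hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $x$ is a centre, then $f(x)\le d(x)-\frac12-\frac12e(x)$.
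\item If $x$ is not a centre and lies in the part $I$ of exactly $\iota$ pieces, then $W+e(x)\le2d(x)-\iota$. If moreover $\iota=0$, then $f(x)=W/2$.
\item If equality holds in~\eqref{eq:count}, then every piece with $S\ne\emptyset$ has $w(S)=1$ and $Q=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a piece $(S,Q,I)$ whose parts have weights $a$, $q$ and $i$. Give each element of $S$ the \emph{share} $\frac12$, each element of $Q$ the share $\frac12(a+q)$, and each element of $I$ the share $1$. All shares are at most $1$. Take the weighted sum of the shares and subtract half the sum of $w(x)w(y)$ over the ordered pairs covered by the piece. Using $q\le2(1-a)$, we get
\[\Bigl(\frac a2+\frac{q(a+q)}2+i\Bigr)-\Bigl(\frac{a^2}2+aq+ai+\frac{q^2}2\Bigr)
=(1-a)\Bigl(i+\frac a2\Bigr)-\frac{aq}2\ge(1-a)\Bigl(i-\frac a2\Bigr).\]
If $a=0$, this is nonnegative. If $a>0$, then tidiness gives $a+q+i>2\ge2a+q$, so $i>a$. In this case the difference is nonnegative, and it is positive unless $a=1$ and hence $q=0$.

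Let $f(x)$ be the sum of the shares of $x$ minus $\frac12e(x)$. Summing over all pieces gives~\eqref{eq:count} and (c). The bound $f(x)\le d(x)$ and statement (a) are immediate.

For (b), note that $W+e(x)=\sum_yw(y)\mu(x,y)$. A piece with $x\in Q$ contributes $a+q\le2$ to this sum, which is twice the share of $x$. A piece with $x\in I$ contributes $a\le1$. Both assertions follow.
\end{proof}

\section{The Lower Bound Constructions}\label{sec:lower}

The first colouring is a local version of the one in~\cite{SYXL}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:even}]
Take disjoint sets $U_i$ of size $m-1$, indexed by $i\in\mathbb Z_{2r-1}$. Use colour $i$ inside $U_i$ and between $U_i$ and $U_{i+1}\cup\dots\cup U_{i+r-1}$. Every edge receives exactly one colour, and a vertex of $U_j$ sees only the $r$ colours $j,j-1,\dots,j-r+1$. Every edge of colour $i$ meets $U_i$, so there is no monochromatic matching with $m$ edges, and hence no monochromatic $G$.
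\end{proof}

The second is the colouring of Cockayne and Lorimer~\cite{CL}. It has $2r-2$ colours, but many of its vertices see few of them.

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Take disjoint sets $U_1,\dots,U_{2r-3}$ of size $m-1$ and a further set $U_{2r-2}$ of size $n-1$. The number of vertices is $N=(2r-3)(m-1)+n-1$. Give each edge the least colour $i$ for which it meets $U_i$. A colour $i\le2r-3$ has no matching with $m$ edges, and the last colour spans only $n-1$ vertices. Hence there is no monochromatic $G$. A vertex of $U_i$ sees at most $i$ colours, so
\begin{align*}
rN-\sum_v\cd(v)&\ge rN-(2r-3)(r-1)(m-1)-(2r-2)(n-1)\\
&=(m-1)-(r-2)(n-2m+1)\ge0.
\end{align*}
Thus the colouring is $r$-mean.
\end{proof}

The third colouring is classical~\cite{BE}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:odd}]
Take $2^{r-1}$ cliques of colour $r$, each on $n-1$ vertices, indexed by $\{0,1\}^{r-1}$. Colour an edge between two cliques with the first coordinate in which their indices differ. Colours $1,\dots,r-1$ are bipartite, so there is no monochromatic $C_n$.
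\end{proof}

\section{Proof of the Upper Bound for Paths and Even Cycles}\label{sec:even}

We first show that a bounded template of depth at most $r$ has weight at most $2r-1$, and that for $r\ge3$ the extremal templates are given by tournaments.

\begin{lemma}\label{lem:tournament}
Let $r\ge2$, and consider a tidy bounded template with $d(x)\le r$ for all $x$. Then $W=w(\Omega)\le2r-1$.

If $r\ge3$ and $W=2r-1$, then there are a partition $\Omega=S_1\cup\dots\cup S_{2r-1}$ into sets of weight $1$ and a tournament on $\{1,\dots,2r-1\}$, with all in-degrees and out-degrees equal to $r-1$, such that the pieces are exactly
\[\Bigl(S_i,\ \emptyset,\ \bigcup_{j\colon i\to j}S_j\Bigr),\qquad i=1,\dots,2r-1.\]
\end{lemma}

\begin{proof}
Assume that $W>2r-1$, or that $W=2r-1$ and $r\ge3$. We show that $W=2r-1$ and that the template has the stated form.

Suppose that $x$ is not a centre and lies in the part $I$ of some piece. By Lemma~\ref{lem:count}(b) we have $W+e(x)\le2r-1$. So $W=2r-1$, $r\ge3$ and $e(x)=0$, and $x$ lies in the part $Q$ of exactly $r-1\ge2$ pieces. All of these pieces cover $(x,x)$, which gives $e(x)\ge w(x)>0$, a contradiction.

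Hence an element that is not a centre lies only in parts $Q$ and has $f(x)=W/2$. A centre has $f(x)\le r-\frac12-\frac12e(x)\le W/2$. By~\eqref{eq:count}, equality holds throughout. In particular, every centre has excess $0$, and Lemma~\ref{lem:count}(c) applies.

Suppose that there is no centre. For each $x$, consider the set of pieces containing $x$, and give this set weight $w(x)/2$. These sets have size at most $r$ and intersect pairwise, and every piece has weight at most $2$. Theorem~\ref{thm:Furedi} gives $W\le2r-2+2/r$, contrary to our assumption.

So there is a centre, and therefore $W=2r-1$. For each centre $x$ we have $\mu(x,x)=1$, so $x$ lies in exactly one part $S$ and in no part $Q$. If $y$ is not a centre, then every piece containing $y$ has $Q\ne\emptyset$, and so $S=\emptyset$ by Lemma~\ref{lem:count}(c). Such a piece cannot cover $(x,y)$ for a centre $x$. It follows that every element is a centre. Thus the pieces with $S\ne\emptyset$ can be listed as $(S_i,\emptyset,I_i)$, where the sets $S_1,\dots,S_{2r-1}$ have weight $1$ and partition $\Omega$.

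Let $i\ne j$. For all $x\in S_i$ and $y\in S_j$ we have $\mu(x,y)=1$, so exactly one of $y\in I_i$ and $x\in I_j$ holds. After possibly exchanging $i$ and $j$, this means that $S_j\subseteq I_i$ and $S_i\cap I_j=\emptyset$. In this case we write $i\to j$. Since depths are at most $r$, all in-degrees of this tournament are at most $r-1$. Their average is $r-1$, so they all equal $r-1$. Every element now lies in $r$ of the listed pieces, so there are no others.
\end{proof}

A colouring that follows this template leaves only a few vertices unaccounted for. We show that each of them can be threaded through the bipartite graph of some colour, and then sum over the colours.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:even}]
Suppose that no suitable $\varepsilon$ and $m_0$ exist. Then there is a sequence of even cycles or linear forests $G$, with matching number $m\to\infty$ and $|V(G)|=(2+o(1))m$, and of $r$-local colourings of $K_N$ without a monochromatic $G$, where $N=(2r-1)(m-1)+1$. Let $n$ be the least even integer with $n\ge|V(G)|$. Since $G\subseteq C_n$, there is no monochromatic $C_n$. Lemma~\ref{lem:extract} gives a tidy bounded template of weight $2r-1$ with all depths at most $r$. It has the form described in Lemma~\ref{lem:tournament}.

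Put $U_i=\bigcup_{x\in S_i}V_x$, so that $|U_i|=(1+o(1))m$. All pieces have weight $r>1$, and any two of them intersect. By Lemma~\ref{lem:extract}(iv), they have distinct colours, which we call $1,\dots,2r-1$. If $i\to j$, then all but $o(m^2)$ edges between $U_i$ and $U_j$ have colour $i$. After deleting $o(m)$ vertices from each set, we may assume that whenever $i\to j$, every vertex of $U_i\cup U_j$ is in only $o(m)$ edges between these two sets whose colour is not $i$.

A vertex of $U_j$ now sees colour $j$ and the $r-1$ colours $i$ with $i\to j$. As the colouring is $r$-local, it sees no other colour. Let
\[L_i=\bigcup_{j\colon i\to j}U_j,\qquad\text{so that}\qquad |L_i|=(r-1+o(1))m\ge(2-o(1))m.\]
Let $X_i$ be the set of all vertices of $K_N$ with at least $m/(2r)$ neighbours in $L_i$ in colour $i$. Note that $U_i\subseteq X_i$.

We claim that every vertex $z$ lies in some $X_i$. Otherwise, fix $j$. For each $i$ with $i\to j$, fewer than $m/(2r)$ edges from $z$ to $U_j$ have colour $i$. This accounts for fewer than $m/2$ edges, and the remaining edges from $z$ to $U_j$ have colour $j$. So $z$ sees all $2r-1$ colours, which is impossible.

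Consequently
\[\sum_{i=1}^{2r-1}|X_i|\ge N>(2r-1)(m-1),\]
and $|X_i|\ge m$ for some $i$. Choose $X\subseteq X_i$ of size $m$ containing as many vertices of $U_i$ as possible. Then $Z=X\setminus U_i$ has size $o(m)$.

The graph $G$ has a bipartition $Y\cup Y'$ with $|Y|=m$ and $|Y'|=(1+o(1))m$. Each vertex of $Y$ shares a neighbour with at most two other vertices of $Y$. So we can map $Y$ bijectively onto $X$ in such a way that no two vertices mapped into $Z$ have a common neighbour in $G$.

We extend this to a copy of $G$ in colour $i$ by mapping $Y'$ greedily into $L_i\setminus X$, a set that contains all but $o(m)$ vertices of $L_i$. First take the $o(m)$ vertices of $Y'$ that have a neighbour mapped into $Z$. Each has at most one further neighbour, which is mapped into $U_i$, so it has at least $m/(2r)-o(m)$ possible images. Every other vertex of $Y'$ has at most two neighbours, all mapped into $U_i$. It has at least $|L_i|-o(m)>|Y'|$ possible images. So distinct images can be chosen, and we obtain a monochromatic $G$, a contradiction.
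\end{proof}

\section{Proof of the Upper Bound for Odd Cycles}\label{sec:odd}

The main step is an inequality for bounded templates which resembles Kraft's inequality for prefix codes.

\begin{lemma}\label{lem:kraft}
Every bounded template satisfies
\[\Phi:=\sum_{x\in\Omega}w(x)2^{-d(x)}\le1.\]
If $\Phi=1$, then some element has depth $1$ and every piece is full.
\end{lemma}

\begin{proof}
We use induction on the number of pieces. If there are none, then $\Omega$ is empty and $\Phi=0$.

\smallskip
\textbf{Case 1:} Some element $x$ has depth $1$. Let $H=(S,Q,I)$ be the piece containing it. This piece covers $(x,y)$ for every $y$, so $\Omega=S\cup Q\cup I$. If $I=\emptyset$, then $\Phi\le\frac12w(S\cup Q)\le1$. Equality then forces $w(Q)=2$ and all depths to be $1$, so $H$ is full and is the only piece.

Now let $I\ne\emptyset$. The piece $H$ covers no pair in $Q\times I$, so every element of $Q$ lies in a second piece that meets $I$. Also $H$ covers no pair in $I\times I$, so the other pieces form a template on $I$. By induction, $I$ contributes at most $\frac12$ to $\Phi$. Hence
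\[\Phi\le\tfrac12w(S)+\tfrac14w(Q)+\tfrac12\le1.\]
If equality holds, then $H$ is full, the elements of $S$ have depth $1$, and those of $Q$ have depth $2$. So every other piece meets $I$, and it is full by induction.

\smallskip
\textbf{Case 2:} All depths are at least $2$. We show that $\Phi<1$. Let $F_k$ be the weight of $\Omega_k=\{x:d(x)\le k\}$, and let $T_k=F_1+\dots+F_k$. Then $F_1=0$ and
\begin{equation}\label{eq:phi}
\Phi=\sum_{k\ge1}F_k2^{-k-1}=\sum_{k\ge1}T_k2^{-k-2}=\frac{3F_2+F_3}{32}+\sum_{k\ge4}T_k2^{-k-2}.
\end{equation}
We regard each $\Omega_k$ as a template by restricting the pieces and making the result tidy. Applying~\eqref{eq:count} to $\Omega_{k+1}$ gives
\[\tfrac12F_{k+1}^2\le\sum_{x\in\Omega_{k+1}}w(x)d(x)=(k+1)F_{k+1}-T_k,\]
and hence $T_k\le\frac12(k+1)^2$. For large $k$ this inequality is strict, because $T_k\le k\,w(\Omega)$. So the last sum in~\eqref{eq:phi} is less than
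\[\sum_{k\ge4}(k+1)^22^{-k-3}=\frac{19}{32}.\]

It remains to show that $3F_2+F_3\le13$. Lemma~\ref{lem:tournament} gives $F_2\le3$, so we may assume that $F_3>4$. Then, by Lemma~\ref{lem:count}(b), every element of depth $2$ is a centre of the template $\Omega_3$. Now~\eqref{eq:count} and Lemma~\ref{lem:count}(a) give
\[\tfrac12F_3^2\le\tfrac32F_2+3(F_3-F_2).\]
Therefore $3F_2+F_3\le7F_3-F_3^2\le49/4<13$.
\end{proof}

To deal with bipartite pieces, we delete one side of each of them at random. This device goes back to Hansel~\cite{Hansel} and to Katona and Szemer\'edi~\cite{KSz}.

\begin{lemma}\label{lem:cube}
Consider a template with $w(\Omega)=2^r$ and $\sum_xw(x)d(x)\le r2^r$. Then the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The bounded pieces are $(\emptyset,Q_k,\emptyset)$ for $k=1,\dots,2^{r-1}$, where the sets $Q_k$ have weight $2$ and partition $\Omega$.
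\item Each $Q_k$ is contained in a side of exactly $r-1$ bipartite pieces and is disjoint from the other bipartite pieces.
\item For each bipartite piece $H$ containing $Q_k$, there is $k'\ne k$ such that $H$ is the only piece covering the pairs in $Q_k\times Q_{k'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j(x)$ be the number of bounded pieces containing $x$. For each bipartite piece, independently, choose one of its sides uniformly at random and delete it. Let $U$ be the set of surviving elements. An element $x$ survives with probability $2^{j(x)-d(x)}$. No bipartite piece covers a pair in $U\times U$, so the bounded pieces form a template on $U$, in which $x$ has depth $j(x)$. By convexity and Lemma~\ref{lem:kraft},
\[1=2^{-r}w(\Omega)\le\sum_{x\in\Omega}w(x)2^{-d(x)}=\mathbb E\sum_{x\in U}w(x)2^{-j(x)}\le1.\]
Thus $d(x)=r$ for all $x$, and for every choice of sides the template on $U$ attains equality in Lemma~\ref{lem:kraft}.

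Fix a choice of sides. Some $x\in U$ has $j(x)=1$. If $H=(S,Q,I)$ is its bounded piece, then $U\subseteq S\cup Q\cup I$. Suppose that there is $y\in U\cap I$. Then $x\in S$, because $H$ covers $(x,y)$, and $j(y)\ge2$, because $H$ does not cover $(y,y)$. Since $d(x)=d(y)$, some bipartite piece contains $x$ but not $y$. Reverse the choice for this piece. The new set of survivors contains $y$ but not $x$, so the restriction of $H$ to it is nonempty and not full. This contradicts Lemma~\ref{lem:kraft}.

Hence $U\subseteq S\cup Q$. The equality $\sum_{y\in U}w(y)2^{-j(y)}=1$ now forces $U=Q$, $w(Q)=2$, and $j(y)=1$ for all $y\in U$. Every element survives for some choice of sides, so (i) follows. Moreover, every choice leaves exactly one of the sets $Q_k$. In particular, the elements of $Q_k$ survive for the same choices. They therefore lie in the same sides of the same bipartite pieces, which gives (ii).

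For (iii), take a choice for which $Q_k$ survives and reverse it on $H$ alone. Some other set $Q_{k'}$ now survives. No other bipartite piece has $Q_k$ and $Q_{k'}$ in different sides, since both sets survive the deletion made for that piece. No bounded piece meets both sets.
\end{proof}

As before, it remains to account for every single vertex.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:odd}]
Suppose that for infinitely many odd $n$ there is an $r$-mean colouring of $K_N$ without a monochromatic $C_n$, where $N=2^{r-1}(n-1)+1$. Lemma~\ref{lem:extract} gives a template of weight $2^r$. By parts (i) and (ii) of that lemma, $\sum_xw(x)d(x)\le r2^r$, so Lemma~\ref{lem:cube} applies. All pieces have weight at least $2$, so they have colours as in Lemma~\ref{lem:extract}(iv).

Put $U_k=\bigcup_{x\in Q_k}V_x$, so that $|U_k|=(1+o(1))n$. Let $c_k$ be the colour of $(\emptyset,Q_k,\emptyset)$, and let $D_k$ be the set of the $r-1$ colours of the bipartite pieces containing $Q_k$. Note that $c_k\notin D_k$. The sets $U_k$ contain all but $o(n)$ vertices, and each of their vertices sees at least $r$ colours. Since the colouring is $r$-mean, all but $o(n)$ of these vertices see exactly $r$ colours. After deleting $o(n)$ vertices from each $U_k$, we may therefore assume the following.
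\begin{itemize}
\item Every $u\in U_k$ has $\cd(u)=r$.
\item Every $u\in U_k$ is joined in colour $c_k$ to all but $o(n)$ vertices of $U_k$.
\item For each $c\in D_k$ there is $k'\ne k$ such that every $u\in U_k$ is joined in colour $c$ to all but $o(n)$ vertices of $U_{k'}$.
\end{itemize}
In particular, the vertices of $U_k$ see exactly the colours in $D_k\cup\{c_k\}$. We also have the following property.
\begin{itemize}
\item[$(*)$] Let $c\in D_k$. Any two vertices of $U_k$ are joined by a path of colour $c$ of any prescribed even length between $2$ and $n$, whose interior avoids any prescribed set of $O(1)$ vertices.
\end{itemize}
Indeed, list the required number of vertices of $U_k$, which is at most $n/2+1$. Then join consecutive ones through distinct common neighbours in $U_{k'}$.

Let $X_k$ be the set of all vertices with at least $2n/3$ neighbours in $U_k$ in colour $c_k$, so that $U_k\subseteq X_k$. If $|X_k|\ge n$, then take $n$ vertices of $X_k$, including all but $o(n)$ vertices of $U_k$. In colour $c_k$ they span a graph of minimum degree at least $n/2$, which contains $C_n$ by Dirac's theorem. Hence
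\[\sum_k|X_k|\le2^{r-1}(n-1)<N,\]
and some vertex $z$ lies in none of the sets $X_k$.

We colour an auxiliary complete graph on $\{1,\dots,2^{r-1}\}\cup\{z\}$. Give $zk$ a colour from $D_k$ that appears on at least $n/(4r)$ edges from $z$ to $U_k$. Such a colour exists because $z\notin X_k$. Give $k\ell$ a colour from $D_k\cap D_\ell$ that appears on at least $n^2/(2r)$ edges between $U_k$ and $U_\ell$. Such a colour exists by Lemma~\ref{lem:extract}(iv), since only bipartite pieces cover pairs in $Q_k\times Q_\ell$.

Suppose that the auxiliary graph has an odd cycle of colour $c$. Represent its edges by edges of colour $c$ in $K_N$ that are disjoint except possibly at $z$. For each $k$ on the cycle, two of their ends lie in $U_k$, and we join these by a path from $(*)$. We use length $2$ for all these paths but the last. As $n$ is odd, the last length can be chosen so that the resulting cycle has exactly $n$ vertices. This is a contradiction, so every auxiliary colour class is bipartite.

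For each auxiliary colour, fix a bipartition of the vertices that see it, and independently delete one of the two sides at random. At most one vertex survives, since every two vertices are joined in some colour. However, each of the $2^{r-1}$ vertices $k$ survives with probability at least $2^{-(r-1)}$, and $z$ survives with positive probability. So the expected number of survivors exceeds $1$. This contradiction completes the proof.
\end{proof}

\section{Concluding Remarks}

Corollary~\ref{cor:CT} answers the question of Caro and Tuza for every $r\ge3$, and for $r=1$ the two numbers trivially agree. For $r=2$, the colouring in the proof of Theorem~\ref{thm:mean} uses only two colours, so it cannot separate them. This case remains open.

\begin{problem}
Is $\Rl_2(G)=\Rm_2(G)$ for every graph $G$?
\end{problem}

For $r\ge3$ and large $n$, the mean Ramsey number of the path satisfies
\[(2r-3)(\lfloor n/2\rfloor-1)+n\le\Rm_r(P_n)\le r(n-2)+2.\]
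We have not determined its value. The proof of Lemma~\ref{lem:tournament} needs a bound on the depth of every element, and it does not work with a bound on the average depth.

\begin{problem}
Is $\Rm_r(P_n)=(2r-3)(\lfloor n/2\rfloor-1)+n$ for fixed $r\ge3$ and large $n$?
\end{problem}

\subsection*{Shorter paths}
Our proofs use the regularity lemma and a limiting argument, so they give no useful bound on $m_0$. Some dependence on $r$ is necessary. Indeed, for fixed $n$ there are infinitely many $r$ with $\Rl_r(P_n)=r(n-2)+2$, and the extremal colourings come from block designs~\cite{BKS}. It would be interesting to know for which $n$, as a function of $r$, the tournament colouring becomes optimal.

\end{document}
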